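# A greedy proof of Fatou's theorem for the Drury–Arveson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalmoukis and Hartz proved that every function in the Drury–Arveson space has Korányi limits outside a set of outer capacity zero. We give a short proof from the definitions. We repeatedly subtract a multiple of the reproducing kernel at the point nearest the origin where the function is still large. Expanding a square bounds the norm of what is subtracted, and Harnack's inequality turns it into a majorant of the maximal function. The proof applies unchanged to every unitarily invariant space whose kernel has non-negative real part. The majorant also yields a strong-type capacitary inequality for the Drury–Arveson space.

## 1. Introduction

### The theorem

Let $B$ be the open unit ball of $\mathbb C^d$ and $S$ its boundary. The Drury–Arveson space $H^2_d$ is the Hilbert space of functions on $B$ with reproducing kernel
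$$K_w(z)=\Phi(\langle z,w\rangle),\qquad \Phi(\lambda)=\frac1{1-\lambda}.$$
The reader may keep this $\Phi$ in mind throughout. It costs nothing, however, to allow any series, convergent in the unit disc, of the form
$$\Phi(\lambda)=1+\sum_{n\ge1}\big(a_n\lambda^n+a_{-n}\bar\lambda^n\big),\qquad a_{\pm n}\ge0,\qquad \operatorname{Re}\Phi\ge0. \tag{1}$$
Let $H$ be the corresponding reproducing kernel Hilbert space, and put $k(z,w)=\operatorname{Re}\Phi(\langle z,w\rangle)\ge0$.

We use the capacity of [CH]. The *energy* of a Borel probability measure $\mu$ on $\overline B$ is
$$\mathcal E(\mu)=\sup_{0\le r<1}\iint k(rz,rw)\,d\mu(w)\,d\mu(z).$$
The *inner* and *outer capacities* of $E\subset\overline B$ are
$$\operatorname{cap}E=\sup\{1/\mathcal E(\mu):\operatorname{supp}\mu\subset E\},\qquad 
\operatorname{cap}^*E=\inf\{\operatorname{cap}G:G\supset E\text{ open}\},$$
with $\operatorname{cap}\emptyset=0$. Here "open" means relatively open in $\overline B$. For $E\subset S$, using relatively open subsets of $S$ can only decrease $\operatorname{cap}^*E$, so our results hold under either convention.

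For $\zeta\in S$ and $\alpha>1$, put
$$D_\alpha(\zeta)=\Big\{z\in B:|1-\langle z,\zeta\rangle|<\frac\alpha2(1-|z|^2)\Big\},\qquad 
M_\alpha f(\zeta)=\sup_{D_\alpha(\zeta)}|f|.$$
A function $f$ has *Korányi limit* $L\in\mathbb C$ at $\zeta$ if, for every $\alpha>1$, $f(z)\to L$ as $z\to\zeta$ within $D_\alpha(\zeta)$.

**Theorem A.** *For every $f\in H$ there is a $G_\delta$ set $E\subset S$ with $\operatorname{cap}^*E=0$ such that $f$ has a Korányi limit at every point of $S\setminus E$.*

For $H=H^2_d$ this is the main theorem of Chalmoukis and Hartz [CH, Theorem 1.1]. For $\Phi(\lambda)=2\operatorname{Re}(1-\lambda)^{-1}-1$ it is their pluriharmonic version [CH, Theorem 4.8].

### Previous work

The classical models are the theorems of Fatou for the Hardy space of the disc, Beurling [B] for the Dirichlet space, and Korányi [K] for the Hardy space of the ball. Ahern and Cohn [AC] and Cohn and Verbitsky [CV] treated Hardy–Sobolev spaces on the ball. The space $H^2_d$ is an endpoint case in which the real part and the modulus of the kernel are not comparable. Chalmoukis and Hartz found the right capacity for it, proved the theorem, and showed that it is sharp.

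Theirs is the only earlier proof that I know. It has four stages.

1. The maximal function is linearized by a measurable selection, using a Borel section of the map from the unitary group onto $S$ (Lemma 4.2).
2. The norm of the linearized operator into $L^1(\mu)$ is computed by the $TT^*$ method (Lemma 4.3).
3. That norm is bounded in terms of itself (Proposition 4.7). This uses estimates for the explicit kernel (Lemmas 4.4 and 4.6) and the potential of a measure of finite energy (Proposition 2.9).
4. A weak-type inequality follows (Theorem 4.1). It is combined with an oscillation argument and the countable subadditivity of outer capacity (Proposition A.3).

### What is new

We replace this scheme by a direct construction of a pointwise majorant for $M_\alpha f$. The proof, given in full in Section 2, uses the expansion of $\|x-y\|^2$, Harnack's inequality and the Cauchy–Schwarz inequality. It needs no linearization, measurable selection or operator duality. It also needs no theory of capacity, not even subadditivity, because the exceptional set comes with explicit open neighbourhoods of small capacity.

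The proof gives more than the original one. In [CH], Korányi limits are obtained for the Drury–Arveson and standard weighted Dirichlet kernels. For general kernels (1), the conclusion there is that the dilates of $f$ converge in capacity [CH, Theorem 5.2]. Theorem A gives Korányi limits for all these kernels.

Section 3, which is not needed for Theorem A, draws further consequences from the majorant. It recovers the weak-type inequality and the cyclicity theorem of [CH]. It also proves a strong-type inequality for $H^2_d$, which appears to be new. We do not revisit the separate results of [CH] on sharpness, totally null sets and Henkin measures.

### Sources of the ideas

The update step in Lemma 1 is that of the relaxation method for linear inequalities [A, MS] and of the perceptron convergence theorem [N]. Choosing the point nearest the origin imitates choosing the largest ball in Vitali's covering lemma. The idea of comparing $k(z,w)$ with $k(\zeta,w)$ when $|w|\le|z|$ comes from [CH, Lemma 4.6]; we observe that it is a case of Harnack's inequality. Lemma 3 is the easy half of the usual duality between energy and norm. Summing the majorants of a rapidly convergent approximation is a standard device of potential theory.

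## 2. The proof

The following facts are immediate from (1).

- $K_0=1$, and $\|K_w\|^2=\Phi(|w|^2)\ge 1$ is a non-decreasing function of $|w|$.
- The map $w\mapsto K_w$ is norm continuous on $B$, so every function in $H$ is continuous on $B$.
- Each $K_w$ with $w\in B$ extends continuously to $\overline B$. As in any reproducing kernel space, these functions span a dense subspace.

**Lemma 1 (greedy selection).** *Let $f\in H$ with $\|f\|\le1$. There is a finite or infinite sequence of points $w_j\in B$ and weights $c_j>0$ such that all the partial sums $g_n=\sum_{j\le n}c_jK_{w_j}$ satisfy $\|g_n\|\le2$, and*
$$\operatorname{Re}f(z)\le1+\sum_{j:\ |w_j|\le|z|}c_j\,k(z,w_j)\qquad(z\in B). \tag{2}$$

*Proof.* Start with $g_0=0$. Given $g_n$, consider the relatively closed set
$$F_n=\{z\in B:\operatorname{Re}(f-g_n)(z)\ge1\}.$$
If it is empty, stop. Otherwise let $w_{n+1}$ be a point of $F_n$ nearest the origin, and put
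$$c_{n+1}=\|K_{w_{n+1}}\|^{-2},\qquad g_{n+1}=g_n+c_{n+1}K_{w_{n+1}}.$$
By the reproducing property,
$$\|f-g_{n+1}\|^2=\|f-g_n\|^2-2c_{n+1}\operatorname{Re}(f-g_n)(w_{n+1})+c_{n+1}\le\|f-g_n\|^2-c_{n+1}.$$
Hence $\sum_jc_j\le1$ and $\|f-g_n\|\le1$. In particular, $\|g_n\|\le2$.

Fix $z\in B$. Whenever $z\in F_n$ we have $|w_{n+1}|\le|z|$, and so $c_{n+1}\ge\|K_z\|^{-2}$. Since $\sum_j c_j\le1$, there is a first index $n$ with $z\notin F_n$. For this $n$ we have $\operatorname{Re}f(z)<1+\operatorname{Re}g_n(z)$, and $|w_j|\le|z|$ for all $j\le n$. As $k\ge0$, this gives (2). ∎

Next we recall Harnack's inequality in the ball. If $v\ge0$ is the real part of a holomorphic function on $B$, then
$$v(x)\le\frac{4\,|1-\langle x,y\rangle|^2}{(1-|x|^2)(1-|y|^2)}\,v(y)\qquad(x,y\in B). \tag{3}$$
For $y=0$, this follows from the one-variable inequality $v(x)\le\frac{1+|x|}{1-|x|}v(0)$ on a complex line through $0$ and $x$. For general $y$, apply that case to $v\circ\varphi_y$ at the point $\varphi_y(x)$. Here $\varphi_y$ is the involutive automorphism of $B$ exchanging $0$ and $y$, which satisfies $1-|\varphi_y(x)|^2=(1-|x|^2)(1-|y|^2)/|1-\langle x,y\rangle|^2$ by [R, Theorem 2.2.2].

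**Lemma 2.** *If $z\in D_\alpha(\zeta)$ and $|w|\le|z|$, then $k(z,w)\le(\alpha+2)^2\,k(\zeta,w)$.*

*Proof.* Let $r=|z|$. If $r=0$, then $w=0$ and both kernel values equal $1$. Otherwise apply (3) with
$$v=\operatorname{Re}\Phi(\langle\,\cdot\,,w/r\rangle),\qquad x=rz,\qquad y=r\zeta.$$
This is allowed because $|w/r|\le1$ and $\operatorname{Re}\Phi$ is non-negative and harmonic in the disc. We have $v(x)=k(z,w)$ and $v(y)=k(\zeta,w)$. Both factors in the denominator of (3) are at least $1-r^2$, while
$$|1-\langle x,y\rangle|\le(1-r^2)+r^2|1-\langle z,\zeta\rangle|\le\Big(1+\frac\alpha2\Big)(1-r^2).\qquad∎$$

Call $u:\overline B\to[0,\infty]$ a *potential with bound $A$* if it is the pointwise limit of a non-decreasing sequence $\operatorname{Re}g_n$, where each $g_n$ is a finite non-negative combination of kernels $K_w$, $w\in B$, and $\|g_n\|\le A$.

Potentials are lower semicontinuous. If $u_m=\lim_n\operatorname{Re}g_{m,n}$ are potentials with summable bounds $A_m$, then $\sum_m u_m$ is a potential with bound $\sum_m A_m$: use the sequence $\sum_{m\le n}g_{m,n}$.

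**Proposition B (majorant).** *For every $f\in H$ there is a potential $u$ with bound $12\|f\|$ such that*
$$M_\alpha f(\zeta)\le(\alpha+2)^2\,u(\zeta)\qquad\text{for all }\zeta\in S\text{ and all }\alpha>1.$$

*Proof.* We may assume $\|f\|=1$. With the points and weights of Lemma 1, the function $u_f=1+\sum_jc_jk(\cdot,w_j)$ is a potential with bound $3$, since $1=K_0$. By (2) and Lemma 2,
$$\operatorname{Re}f(z)\le(\alpha+2)^2u_f(\zeta)\qquad(z\in D_\alpha(\zeta)).$$
Since $|f|\le|\operatorname{Re}f|+|\operatorname{Im}f|$, we can take $u=u_f+u_{-f}+u_{if}+u_{-if}$. ∎

Capacity enters only through the next lemma.

**Lemma 3.** *Let $u$ be a potential with bound $A$, or let $u=\operatorname{Re}g$ with $g\in H\cap C(\overline B)$ and $\|g\|\le A$. Then for $t>0$ the open set $\{u>t\}$ has capacity at most $A^2/t^2$.*

*Proof.* Let $\mu$ be a probability measure of finite energy supported in $\{u>t\}$. For $0\le r<1$, the vector $x_r=\int K_{rw}\,d\mu(w)\in H$ satisfies
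$$\|x_r\|^2=\iint k(rz,rw)\,d\mu(w)\,d\mu(z)\le\mathcal E(\mu).$$
So for every $g\in H\cap C(\overline B)$,
$$\int\operatorname{Re}g\,d\mu=\lim_{r\to1}\operatorname{Re}\langle g,x_r\rangle\le\|g\|\,\mathcal E(\mu)^{1/2}.$$
Using monotone convergence if $u$ is a potential, we get $t\le\int u\,d\mu\le A\,\mathcal E(\mu)^{1/2}$. Thus $1/\mathcal E(\mu)\le A^2/t^2$. ∎

**Proof of Theorem A.** For $m\ge1$, choose a finite linear combination of kernels $p_m$ with $\|f-p_m\|\le2^{-m}$. Let $u_m$ be the potential given by Proposition B for $f-p_m$. Then $u=\sum_mu_m$ is a potential with bound $12$. Put
$$E=\{\zeta\in S:u(\zeta)=\infty\}=S\cap\bigcap_{N\ge1}\{u>N\}.$$
This is a $G_\delta$ set. By Lemma 3, $\operatorname{cap}^*E\le144/N^2$ for every $N$, so $\operatorname{cap}^*E=0$.

If $\zeta\in S\setminus E$, then $u_m(\zeta)\to0$. Therefore $p_m\to f$ uniformly on $D_\alpha(\zeta)$ for every $\alpha>1$. Each $p_m$ is continuous on $\overline B$, and $\zeta$ lies in the closure of $D_\alpha(\zeta)$. Hence $p_m(\zeta)$ converges to some $L\in\mathbb C$, and $f(z)\to L$ as $z\to\zeta$ within each $D_\alpha(\zeta)$. ∎

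## 3. Further consequences of the majorant

The following two statements are proved for the Drury–Arveson space in [CH, Theorems 4.1 and 1.5]. They now follow for all kernels (1).

**Corollary C.** *Let $f\in H$.*

*(a) For $\alpha>1$ and $t>0$, we have $\operatorname{cap}^*\{M_\alpha f>t\}\le144(\alpha+2)^4\|f\|^2/t^2$.*

*(b) If there are polynomials $q_m$ with $q_mf\to1$ in $H$, then the set $Z=\{\zeta\in S:\lim_{r\to1}f(r\zeta)=0\}$ has outer capacity zero.*

*Proof.* Part (a) is Proposition B combined with Lemma 3. For (b), note that $M_\alpha(1-q_mf)\ge1$ on $Z$. Apply (a) to $1-q_mf$ with $t=1/2$, and let $m\to\infty$. ∎

For $H^2_d$, part (a) can be improved to a strong-type inequality. We follow Maz'ya's method of dyadic truncation (see [AH, Chapter 7]), with truncations given by resolvents. Inequality (4) below is an elementary discrete form of the quadratic estimate for accretive operators (compare [M]).

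**Theorem D.** *For $f\in H^2_d$ and $\alpha>1$,*
$$\int_0^\infty\operatorname{cap}^*\{M_\alpha f>s\}\,2s\,ds\le12^4(\alpha+2)^4\|f\|^2.$$

*Proof.* For $w\in B$, multiplication by $b_w=\langle\cdot,w\rangle$ has norm at most $|w|<1$ on $H^2_d$. Indeed, by unitary invariance it suffices to note that the monomials are orthogonal and that $\|z_1z^\beta\|^2/\|z^\beta\|^2=(\beta_1+1)/(|\beta|+1)\le1$. Hence $K_w=(1-b_w)^{-1}$ is a multiplier. For $y\in H^2_d$ and $x=K_wy$ we have
$$\operatorname{Re}\langle K_wy,y\rangle=\|x\|^2-\operatorname{Re}\langle x,b_wx\rangle\ge0.$$

Let $g$ be a finite non-negative combination of kernels. Then $g$ is a multiplier, and $\operatorname{Re}\langle gy,y\rangle\ge0$ for all $y$. So for $t>0$, multiplication by $t+g$ is invertible, with inverse of norm at most $1/t$. Therefore
$$h_t=\frac{tg}{t+g}\in H^2_d\cap C(\overline B),\qquad\|h_t\|\le\|g\|.$$
With $y=tg/\big((t+g)(2t+g)\big)\in H^2_d$ we have $h_t=2ty+gy$ and $h_{2t}=2ty+2gy$. Thus
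$$\|h_{2t}\|^2-\|h_t\|^2=4t\operatorname{Re}\langle gy,y\rangle+3\|gy\|^2\ge3\|h_{2t}-h_t\|^2.$$
Summing over $t=2^n$, $n\in\mathbb Z$, gives
$$\sum_{t\in2^{\mathbb Z}}\|h_{2t}-h_t\|^2\le\frac13\|g\|^2. \tag{4}$$

At points of $\overline B$ where $\operatorname{Re}g>6t$,
$$\operatorname{Re}(h_{2t}-h_t)=\operatorname{Re}\Big(t-\frac{4t^2}{2t+g}+\frac{t^2}{t+g}\Big)>\frac t2.$$
By Lemma 3, $t^2\operatorname{cap}\{\operatorname{Re}g>6t\}\le4\|h_{2t}-h_t\|^2$. Splitting $(0,\infty)$ into the intervals $[6t,12t)$ with $t\in2^{\mathbb Z}$, and using (4), we obtain
$$\int_0^\infty\operatorname{cap}\{\operatorname{Re}g>s\}\,2s\,ds\le108\sum_{t\in2^{\mathbb Z}}t^2\operatorname{cap}\{\operatorname{Re}g>6t\}\le144\|g\|^2.$$

Finally, let $u=\lim_n\operatorname{Re}g_n$ be the potential of Proposition B, with $\|g_n\|\le12\|f\|$. The open sets $\{\operatorname{Re}g_n>s\}$ increase to $\{u>s\}$, and each compact subset of the union lies in one of them. Their capacities therefore increase to $\operatorname{cap}\{u>s\}$. By monotone convergence,
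$$\int_0^\infty\operatorname{cap}\{u>s\}\,2s\,ds\le12^4\|f\|^2.$$
Since $\{M_\alpha f>s\}$ is contained in the open set $\{u>s/(\alpha+2)^2\}$, the theorem follows by a change of variable. ∎
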